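\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmi}{Theorem}
\newtheorem{conji}[thmi]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cl}{\mathcal}
\newcommand{\bb}{\mathbb}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Par}{\mathrm{Par}}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\WD}{\mathrm{WD}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\norm}{\mathrm{norm}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\BC}{\mathcal{BC}}
\newcommand{\DBZ}{\mathbb{D}_{\mathrm{BZ}}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
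\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\IndCoh}{IndCoh}
\DeclareMathOperator{\Eis}{Eis}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\cInd}{cInd}
\DeclareMathOperator{\diag}{diag}

\title[The Hecke, Godement-Jacquet and theta periods]{Local relative Langlands duality for the Hecke, Godement-Jacquet and theta periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Takaya and Lin stated a local form of the normalized period conjecture of Ben-Zvi, Sakellaridis and Venkatesh, which presupposes the categorical local Langlands correspondence. For the Hecke period they proved it in nonzero degrees, assuming in addition the Eisenstein compatibility. We prove it in all degrees and without this additional assumption, as the case $n=2$ of a theorem on the standard $L$-sheaf of $\GL_n$. We then prove the conjecture for the Godement-Jacquet period of $\GL_n\times\GL_n$ and the theta period of $\GL_{n+1}\times\GL_n$, for all $n$ and over $p$-adic fields. In these two cases the Eisenstein compatibility is assumed, but only to pass from quasi-coherent to ind-coherent sheaves.
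\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection{Background}

Ben-Zvi, Sakellaridis and Venkatesh \cite{BZSV} predict that the Langlands correspondence carries the period sheaf of a $G$-variety $X$ to the $L$-sheaf of a dual variety $\widehat X$. Over an algebraic curve, the first examples were studied by Feng and Wang \cite{FW25}. For a non-archimedean local field $F$, Takaya and Lin \cite{TL26} constructed normalized sheaves $\cl P_X^\norm$ and $\cl L_{\widehat X}^\norm$ in the setting of Fargues and Scholze \cite{FS24}.

Put $\Lambda=\overline{\bb Q}_\ell$. For a quasi-split group $G$, we say that \emph{$\bb L_G$ exists} if there is an equivalence
\[
\bb L_G\colon \cl D^{\mathrm{oc}}(\Bun_G,\Lambda)\cong \IndCoh(\Par_{{}^LG})
\]
which is linear for the spectral action and sends the Whittaker sheaf to the structure sheaf. This is the content of \cite[Conjecture X.1.4]{FS24}. We write $\bb L_n$ for $\bb L_{\GL_n}$.

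\begin{conji}[{\cite[Conjecture 6.19]{TL26}}]\label{conj}
If $\bb L_G$ exists, then $\bb L_G(\cl P_X^\norm)\cong\cl L_{\widehat X}^\norm$ for each dual pair $(G,X)\leftrightarrow({}^LG,\widehat X)$.
\end{conji}

Takaya and Lin proved this for the Iwasawa-Tate period. Their result for the Hecke period \cite[Theorem 7.3]{TL26} stops short of the conjecture in two respects. First, it assumes the \emph{Eisenstein compatibility} $\bb L_G\circ\Eis_{P!}\cong\Eis^{\mathrm{spec}}_{\overline P}\circ\,\bb L_M$. Second, in degree $0$, where the period sheaf is the Schwartz space of $X(F)$, it matches the outer terms of two fiber sequences but not the sheaves themselves.

More recently, Hansen and Mann \cite[Theorem 1.1.1]{HM26} constructed $\bb L_n$ for $p$-adic $F$, together with the Eisenstein compatibility, under a hypothesis (Eis) on Whittaker coefficients of Eisenstein series. They report that Hamann and Imai have announced (Eis) for $\GL_2$.

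\subsection{Main results}

\subsubsection{The Hecke period}
Here $G=\GL_2$ and $X=\GL_2/A$ with $A=\{\diag(1,*)\}$. The dual variety is $\widehat X=\std$, graded by scaling. We prove Conjecture \ref{conj} for this pair exactly as stated.

\begin{thmi}[Corollary \ref{cor:Hecke}]\label{thmA}
If $\bb L_2$ exists, then $\bb L_2(\cl P^\norm_{\GL_2/A})\cong\cl L^\norm_\std$.
\end{thmi}

\subsubsection{The standard period of $\GL_n$}
The normalized period sheaf of the space of $n\times n$ matrices is a kernel on $\Bun_{\GL_n}\times\Bun_{\GL_n}$. Applying it to the Whittaker sheaf gives the \emph{standard period sheaf} $\cl P$ on $\Bun_{\GL_n}$. It geometrizes the Godement-Jacquet integral of a Whittaker function. For $n=1$ and $n=2$, it is the normalized Iwasawa-Tate and Hecke period sheaf, respectively.

\begin{thmi}[Theorem \ref{thm:std}]\label{thmB}
Let $n\ge1$. If $\bb L_n$ exists, then $\bb L_n(\cl P)\cong\cl L^\norm_\std$.
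\end{thmi}

\subsubsection{The Godement-Jacquet and theta periods}
Let $m\in\{n,n+1\}$. Embed $\GL_n$ in $\widehat G=\GL_m\times\GL_n$ by $g\mapsto(\diag({}^tg^{-1},1_{m-n}),g)$. We consider the following dual pairs.
\begin{center}
\begin{tabular}{c|ccc|c}
 & $G$ & $X$ & $\widehat X$ & grading\\ \hline
Godement-Jacquet & $\GL_n\times\GL_n$ & $\Hom(\std_n,\std_n)$ & $\widehat G\times^{\GL_n}\std_n$ & scaling\\
theta & $\GL_{n+1}\times\GL_n$ & $\Hom(\std_{n+1},\std_n)$ & $\widehat G/\GL_n$ & trivial
\end{tabular}
\end{center}
Let $\Psi\colon\IndCoh\to\QCoh$ be the natural functor.

\begin{thmi}[Theorems \ref{thm:QCoh} and \ref{thm:IndCoh}]\label{thmC}
Suppose that $\bb L_m$ and $\bb L_n$ exist, and let $\bb L_G=\bb L_m\boxtimes\bb L_n$. For both pairs, the following hold.
\begin{enumerate}
\item We have $\Psi\bb L_G(\cl P_X^\norm)\cong\Psi(\cl L_{\widehat X}^\norm)$.
\item Suppose moreover that $F$ is $p$-adic, and that the $\bb L_k$ for $k\le m$ exist and satisfy the Eisenstein compatibility. Then $\bb L_G(\cl P_X^\norm)\cong\cl L_{\widehat X}^\norm$.
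\end{enumerate}
\end{thmi}

For $p$-adic $F$, all hypotheses of the three theorems follow from (Eis) by \cite{HM26}. We do not prove that $\bb L_n$ exists. Conjecture \ref{conj} also remains open for general dual pairs. In particular, we do not treat the Rankin-Selberg periods, obtained from the table by exchanging $X$ and $\widehat X$.

\subsection{The method}

Let $\cl P_d$ and $\cl L_d$ be the components of degree $d$ in Theorem \ref{thmB}. For $d>0$, both $\bb L_n(\cl P_d)[-d]$ and $\cl L_d[-d]$ receive a map from the same perfect complex, a symmetric power of Weil-Deligne cohomology. On the $\cl B$-side this map is a cohomological truncation. To prove the same on the $\cl A$-side, we use Koszul relations among mirabolic Eisenstein series. They force the cohomological amplitudes to grow with slope at most $(n-1)/n<1$ in $d$. This settles large $d$, and Serre duality then settles all $d\ne0$. In degree $0$, we show that the two extension classes generate the same free module of rank one. Theorem \ref{thmC} is deduced from Theorem \ref{thmB} and a Hecke symmetry of the kernel.

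Several ingredients have precedents. The fiber sequence on the $\cl B$-side and the functional equation are taken from \cite{FW25}, \cite{BZSV} and \cite{TL26}. Averaging functors are those of \cite{FGV02}, and in degree one they were expressed through the spectral action in \cite{ALB21}. The Koszul relations come from the minuscule case of the usual filtration on Hecke transforms of Eisenstein series (cf.\ \cite{BG02}). Lemma \ref{lem:unfold} and Proposition \ref{prop:symmetry} are analogues of results of Lafforgue-Lysenko \cite{LL09} and Lysenko \cite{Lys07} over algebraic curves.

\subsection*{The structure of the paper}
Section \ref{sec:rec} lists the results that we quote. Sections \ref{sec:A} and \ref{sec:B} establish parallel structures on the standard period sheaf and on its $L$-sheaf. They do not use $\bb L_n$. Theorems \ref{thmA} and \ref{thmB} are proved in Section \ref{sec:comp}, and Theorem \ref{thmC} in Section \ref{sec:GJ}.

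\subsection*{Notation}
The residue field of $F$ has $q$ elements, $\ell\nmid q$, and $\sqrt q\in\Lambda$ is fixed. We write $\Bun_n$ and $\Par_n$ for the stacks attached to $\GL_n$, and $\cl D_n=\cl D^{\mathrm{oc}}(\Bun_n,\Lambda)$. The inclusion of a Newton stratum is $i^b$, and $b_d$ corresponds to $\cl O^{n-1}\oplus\cl O(d)$. Let $\sigma$ be the involution $\cl E\mapsto\cl E^\vee$ of $\Bun_n$. The character $\nu=\lvert\det\rvert$ is also viewed as a local system on $\Bun_n$.

Let $U_n\subset\GL_n(F)$ be the upper unipotent subgroup and $\psi$ a generic character of it. For a smooth representation $V$ of $U_n$, put $V_\psi=(V\otimes\psi)_{U_n}$. Put $W_n=\cInd_{U_n}^{\GL_n(F)}\psi$, with $W_0=\Lambda$, and $\cl W_n=i^1_!W_n$. All Whittaker data of $\GL_n$ are conjugate, so $\sigma^*\cl W_n\cong\cl W_n\cong\nu^s\otimes\cl W_n$.

The twist by the $s$-th power of the cyclotomic character is $(s)$, and $\langle k\rangle=[k](k/2)$. The symbols $D^{\le k}$ and $D^{\ge k}$ refer to the standard $t$-structure on the $\cl B$-side. An object is \emph{built from} a finite list of objects if it is an iterated extension of them.

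\section{Recollections}\label{sec:rec}

In this section, we state the known results used below. We work in the six functor formalism of \cite[Section 1]{TL26}, to which the constructions of \cite{FS24} are carried over by \cite{Sch25}.

\subsection{The $\cl A$-side}

\begin{enumerate}
\item[(A1)] Sheaves on the stratum $b$ are complexes of smooth $G_b(F)$-representations. An object of $\cl D_n$ is zero if all its stalks are zero. It is compact if its stalks are compact and almost all zero. There is a duality $\DBZ$ on compact objects with $\RHom(A,B)=R\Gamma_c(\Bun_n,\DBZ A\otimes B)$. See \cite[Theorem 3.1]{Sch25}. Sheaves on $\Bun_m\times\Bun_n$ form the category $\cl D_m\otimes\cl D_n$ \cite[Proposition VII.7.10]{FS24}.

\item[(A2)] Let $\cl F=\cl F^{>0}\oplus\cl O^r\oplus\cl F^{<0}$ be a vector bundle, decomposed by the sign of the slopes. Then
\[
R\Gamma_c(\BC(\cl F),\Lambda)=C_c^\infty(F^r)\otimes L[-2\deg\cl F^{>0}]
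\]
for a line $L$. If $\cl F=\cl O(d)$ with $d>0$, then $F^\times$ acts on $L$ by $|\cdot|$, and translations act trivially. See \cite[Propositions 1.35 and 3.2]{TL26} and \cite{HI24}.

\item[(A3)] Let $V$ be a representation of $\GL_n^I$. The Hecke transform $T_V(A)$ on $\Bun_n\times(\Div^1)^I$ belongs to the full subcategory of $\WD_F^I$-equivariant objects of $\cl D_n$. It is given by the spectral action $*$ of the equivariant vector bundle on $\Par_n$ attached to $V$, compatibly with permutations of $I$. On this subcategory, pushforward along $(\Div^1)^I$ is Weil-Deligne cohomology. See \cite[Chapters IX and X]{FS24} and \cite{Sch25}.

\item[(A4)] Let $H_i(A)$ be the sheaf whose stalk at $(\widetilde{\cl E},x)$ is the cohomology of $A$ over the Grassmannian of bundles $\widetilde{\cl E}(-x)\subset\cl E\subset\widetilde{\cl E}$ of colength $i$. Then
\[
T_{\wedge^i\std}=H_i\langle i(n-i)\rangle,\qquad
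T_{\wedge^i\std^\vee}=\sigma^*T_{\wedge^i\std}\,\sigma^*,
\]
\[
T_\std(\nu^s\otimes A)=\nu^s\otimes T_\std(A)(s).
\]
These normalizations agree with \cite[Section 7.1]{TL26}. Where the legs are distinct, the commutativity constraint is the evident identification of the unshifted correspondences. Indeed, the sign modification in \cite[Section VI.9]{FS24} cancels the Koszul sign of the shifts.

\item[(A5)] The Bernstein components of $W_n$ are finitely generated and projective, and $\DBZ$ permutes them. See \cite{BH03}, \cite{CS19} and \cite{Han24}. The spectral action decomposes $\cl D_n$ according to the connected components of $\Par_n$. Each summand meets only finitely many Bernstein components of the stratum $b_d$, by \cite[Theorems IX.7.2 and IX.7.4]{FS24}.
\end{enumerate}

\subsection{The $\cl B$-side}

Each connected component of $\Par_n$ is the quotient of an affine local complete intersection by $\GL_n$. It has dimension $0$ and dualizing complex $\cl O$ \cite[Proposition 4.2]{TL26}. In particular, taking global sections is exact, and $\bb D=R\cl Hom(-,\cl O)$ is an involution of $\Coh$. The functor $\Psi$ is $t$-exact and is an equivalence on bounded below objects.

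Let $\cl V^+=\cl V$ be the universal Weil-Deligne representation, and let $\cl V^-=\cl V^\vee$. For $\eps=\pm$, put
\[
\cl C^\eps=R\Gamma(\WD_F,\cl V^\eps(1/2))=[C^0\to C^1\to C^2].
\]
Here $C^0=C^2=(\cl V^\eps)^{I_F}$ and $C^1=C^0\oplus C^0$ are vector bundles \cite[Proposition 4.7]{TL26}. Let $\cl L^\eps_{(d)}$ be the part of weight $d$, for the scaling action, of the pushforward of the dualizing complex of the derived vector bundle $\bb V(\cl C^\eps)$. By definition,
\[
\cl L^\norm_\std=\bigoplus_{d\in\bb Z}\cl L_d,\qquad \cl L_d=\cl L^+_{(d)}[d].
\]
The functional equation (\cite[Section 11.10]{BZSV}, \cite[Corollary 6.17]{TL26}) states that
\begin{equation}\label{eq:FE}
\cl L^+_{(d)}[d]\cong\cl L^-_{(-d)}[-d].
\end{equation}

\subsection{Koszul systems}

The following notion makes sense both in $\cl D_n$ and in $\IndCoh(\Par_n)$. In the first case, $\otimes$ stands for the spectral action.

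\begin{defi}
Let $\cl U$ be a vector bundle of rank $n$ on $\Par_n$. A sequence $(A_j)_{j\in\bb Z}$ is a \emph{Koszul system for $\cl U$} if there are objects $G_{i,j}$ with $G_{0,j}=A_j$ and $G_{n,j}=0$, and fiber sequences
\[
G_{i-1,j-1}\to\wedge^i\cl U\otimes A_j\to G_{i,j}\qquad(1\le i\le n,\ j\in\bb Z).
\]
\end{defi}

We can splice these sequences starting from $i=n$ or from $i=1$. This gives the following.
\begin{enumerate}
\item[(K1)] $A_j$ is built from $\wedge^i\cl U^\vee\otimes A_{j-i}[i-1]$ for $1\le i\le n$.
\item[(K2)] There is a map $A_j\to\cl U\otimes A_{j+1}$ whose cone is built from $\wedge^i\cl U\otimes A_{j+i}[2-i]$ for $2\le i\le n$. In particular, $A_j$ is built from $\wedge^i\cl U\otimes A_{j+i}[1-i]$ for $1\le i\le n$.
\end{enumerate}

\section{Computations on the $\cl A$-side}\label{sec:A}

In this section, we describe the standard period sheaf in terms of the spectral action and two Koszul systems.

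\subsection{The standard period}

Let $m\in\{n,n+1\}$. Let $\pi\colon\cl M_{m,n}\to\Bun_m\times\Bun_n$ classify maps $f\colon\cl E_1\to\cl E_2$. By \cite[Proposition 6.4]{TL26}, the normalized period sheaf of $\Hom(\std_m,\std_n)$ is
\begin{equation}\label{eq:kernel}
\cl K_{m,n}=\pi_!\Lambda\otimes(\nu^{n/2}\boxtimes\nu^{-m/2})[m\deg\cl E_2-n\deg\cl E_1].
\end{equation}
A sheaf $\cl K$ on $\Bun_m\times\Bun_n$ defines a functor $\Phi_{\cl K}(A)=\pr_{2!}(\pr_1^*A\otimes\cl K)$.

\begin{defi}
The standard period sheaf is $\cl P=\Phi_{\cl K_{n,n}}(\cl W_n)$. Its component on bundles of degree $d$ is denoted by $\cl P_d$.
\end{defi}

Let $\cl Z\to\Bun_n$ classify $m$-tuples of sections $f=(f_1,\dots,f_m)$. The group $U_m$ acts by adding to each $f_k$ a linear combination of $f_1,\dots,f_{k-1}$. For a $U_m$-stable locally closed substack $\cl Y\subset\cl Z$, let $\Wh(\cl Y)$ be the $!$-pushforward of $\psi$ along $[\cl Y/U_m]\to\Bun_n$. Its stalk at $\cl E$ is $R\Gamma_c(\cl Y_{\cl E},\Lambda)_\psi$. By base change,
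\[
\Phi_{\cl K_{m,n}}(\cl W_m)\cong\nu^{-m/2}\otimes\Wh(\cl Z)[m\deg].
\]

\begin{prop}\label{prop:stalks}
We have $\cl P_0\cong i^1_!\bigl(\nu^{-n/2}\otimes C_c^\infty(M_n(F))_\psi\bigr)$, and
\[
\cl P_{\pm d}\cong i^{b_{\pm d}}_!\bigl(W_{n-1}\boxtimes|\cdot|^{\pm n/2}\bigr)[-nd]\qquad(d\ge1).
\]
In particular, $\cl P_d\cong\sigma^*\cl P_{-d}$ for $d\ne0$. Moreover, $\Phi_{\cl K_{n+1,n}}(\cl W_{n+1})\cong\cl W_n$.
\end{prop}

\begin{proof}
Let $r$ be the rank of the slope zero part of $\cl E$. By (A2), the stalk of $\Wh(\cl Z)$ at $\cl E$ is a shifted twist of $C_c^\infty(M_{r\times m}(F))_\psi$. Suppose that a column $f_i$ with $i<m$ lies in the span of the preceding columns. Adding multiples of this linear relation to $f_{i+1}$ shows that $\psi$ is nontrivial on the stabilizer of $f$. Hence only the open set where $f_1,\dots,f_{m-1}$ are independent contributes to the coinvariants.

Thus the stalk vanishes for $r\le m-2$. For $r=m-1$, the last column of $U_m$ acts simply transitively on the choices of $f_m$, so the coinvariants are $W_{m-1}$. This proves the assertions on $\cl P_0$ and $\cl K_{n+1,n}$, and shows that $\cl P_{\pm d}$ is supported on $b_{\pm d}$. Finally, $R\Gamma_c(\BC(\cl O(d))^n,\Lambda)=|\cdot|^n[-2nd]$, while $\BC(\cl O(-d))$ is a point.
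\end{proof}

\begin{cor}\label{cor:n=2}
For $n=2$, we have $\cl P\cong\cl P^\norm_{\GL_2/A}$.
\end{cor}

\begin{proof}
The variety $\GL_2/A$ is unimodular. In nonzero degrees, the above formula is the one in \cite[Proposition 3.3]{TL26}. In degree $0$, the Fourier transform in $f_2$ identifies $\nu^{-1}\otimes C_c^\infty(M_2(F))$ with the Schwartz space of pairs $(f_1,\xi)\in F^2\times(F^2)^\vee$. An element $u\in U_2=F$ acts there by multiplication by $\psi(\pm u\,\xi(f_1))$. So the twisted coinvariants form the Schwartz space of a quadric $\xi(f_1)=c$ with $c\neq0$. This quadric is $\GL_2(F)/A(F)$.
\end{proof}

In the rest of this section, $m=n$. Let $\cl Z^\sing\subset\cl Z$ be the closed locus $\det f=0$, and let $\cl Z^\inj$ be its complement.

\subsection{The injective locus}

Let $\cl M^\inj_d\subset\cl M_{n,n}$ classify injections with cokernel of length $d\ge0$. Let $\Av_d$ be the functor whose kernel is defined like $\cl K_{n,n}[-d]$, with $\cl M_d^\inj$ in place of $\cl M_{n,n}$.

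\begin{prop}\label{prop:av}
We have $\Av_d(A)\cong\Sym^d(\cl C^+)*A$ and $\sigma^*\Av_d(\sigma^*A)\cong\Sym^d(\cl C^-)*A$.
\end{prop}

\begin{proof}
We prove the first formula. The second is obtained in the same way from $\std^\vee$. Let $\widetilde{\cl M}_d$ classify chains of $d$ injections of colength one. Composition is a proper map
\[
\tau\colon\widetilde{\cl M}_d\xrightarrow{\ \tau'\ }\cl M_d^\inj\times_{\Div^d}(\Div^1)^d\longrightarrow\cl M^\inj_d,
\]
where $\Div^d=(\Div^1)^d/S_d$ classifies divisors of degree $d$. After applying $\langle n-1\rangle$ for each leg, $\tau'_*\Lambda$ is the Satake sheaf of $\std^{\boxtimes d}$. So fusion gives an action of $S_d$ on $\tau_*\Lambda$.

Replace $\Lambda$ by $\tau_*\Lambda$ in the kernel of $\Av_d$. By (A3) and (A4), the resulting functor is $(\cl C^+)^{\otimes d}*(-)$, with $S_d$ permuting the factors. Here the twist on each leg is $-\frac{n-1}2+\frac n2=\frac12$. It therefore suffices to prove that $(\tau_*\Lambda)^{S_d}\cong\Lambda$.

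Over the dense locus of multiplicity free divisors, $S_d$ acts by deck transformations, by (A4). Hence the unit $\Lambda\to\tau_*\Lambda$ factors through a map $u\colon\Lambda\to(\tau_*\Lambda)^{S_d}$. Fix a geometric point $(\cl E_1,\sum_kd_kx_k)$ of $\Bun_n\times\Div^d$, with distinct $x_k$. The fiber of $\cl M_d^\inj$ over it is $\prod_k\mathrm{Gr}_{d_k}$, where $\mathrm{Gr}_e$ classifies lattices containing a fixed lattice with colength $e$. By proper base change and fusion, the restriction of $(\tau_*\Lambda)^{S_d}[(n-1)d]$ is the exterior product of the Satake sheaves of the representations $(\std^{\otimes d_k})^{S_{d_k}}=\Sym^{d_k}\std$.

The Satake sheaf of $\Sym^e\std$ is $\Lambda_{\mathrm{Gr}_e}[(n-1)e]$. Indeed, by the Hermite normal form, $\mathrm{Gr}_e$ meets the semi-infinite orbit of $\lambda$ exactly when $\lambda$ is a weight of $\Sym^e\std$. The intersection is then an iterated $\bb A^1$-bundle of dimension $\langle\rho,\lambda+(e,0,\dots,0)\rangle$. By \cite[Section VI.7]{FS24}, the shifted constant sheaf is therefore perverse and has the character of $\Sym^e\std$. So on each fiber, $u$ is a nonzero endomorphism of the constant sheaf on a connected space. Thus $u$ is an isomorphism.
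\end{proof}

\subsection{The singular locus}

Consider the stack of extensions $0\to\cl E'\to\cl E\to\cl N\to0$, where $\cl E$ has rank $n$ and $\cl N$ is a line bundle of degree $e$. Let $\mathfrak p$ and $\mathfrak q$ send an extension to $\cl E$ and $\cl E'$, respectively. For $A\in\cl D_{n-1}$, put $\mathrm E(A,e)=\mathfrak p_!\mathfrak q^*A$. For $j\in\bb Z$, define
\[
E_j^+=\nu^{-n/2}\otimes\mathrm E(\cl W_{n-1},-j)[-(n-1)j],\qquad E_j^-=\sigma^*E_j^+.
\]

\begin{lem}\label{lem:unfold}
The component of $\Wh(\cl Z^\sing)$ of degree $d$ is $\mathrm E(\cl W_{n-1},d)$.
\end{lem}

\begin{proof}
Let $\cl Z^\circ\subset\cl Z^\sing$ be the open locus where $f_1,\dots,f_{n-1}$ define a subbundle $\cl O^{n-1}\subset\cl E$. There $f_n$ is an $F$-linear combination of the other sections, and the last column of $U_n$ acts simply transitively on its choices. So $[\cl Z^\circ/U_n]$ classifies subbundles $\cl O^{n-1}\subset\cl E$ modulo $U_{n-1}$. Hence $\Wh(\cl Z^\circ)=\bigoplus_d\mathrm E(\cl W_{n-1},d)$.

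It remains to show that the complement contributes zero at each geometric point $\cl E$. For $f$ in the complement, let $i\le n-1$ be the least index such that $f_1,\dots,f_i$ do not define a subbundle of rank $i$. Let $\cl E_i\subset\cl E$ be the saturation of their span. Then $\cl N=\cl E_i/\cl O^{i-1}$ is either zero or a line bundle of positive degree. This degree is bounded in terms of $\cl E$. Fixing $i$ and the isomorphism class of $\cl N$ gives a finite $U_n$-stable stratification, and $\cl E_i$ varies in a family over each stratum. This follows from the properness of projectivized Banach-Colmez spaces, as in \cite[Section 4.1]{HHS24}.

Let $Z$ be a stratum, and let $N_i=\Hom(F^{n-i},F^i)\subset U_n$. Let $Z\to Z'$ be the map which remembers $f_1,\dots,f_i$ and the images of $f_{i+1},\dots,f_n$ in $\cl E/\cl E_i$. The condition $\det f=0$ depends only on these data. So $Z\to Z'$ is a torsor under $\BC(\cl E_i)^{n-i}$, on which $N_i$ acts by translations. Since $\BC(\cl E_i)/F^{i-1}=\BC(\cl N)$, the geometric fibers of $[Z/N_i]\to Z'$ are
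\[
[\BC(\cl E_i)/F^i]^{n-i}=[\BC(\cl N)/F]^{n-i}.
\]
The character $\psi$ comes from a nontrivial character of the first copy of $F$. This group acts trivially on $R\Gamma_c(\BC(\cl N),\Lambda)$, by (A2). So the pushforward of $\psi$ to $Z'$ vanishes. Thus the twisted $N_i$-coinvariants of $R\Gamma_c(Z,\Lambda)$ vanish, and so do the twisted $U_n$-coinvariants.
\end{proof}

\begin{prop}\label{prop:KoszulA}
For $\eps=\pm$, the sequence $(E^\eps_j)$ is a Koszul system for $\cl V^\eps$. The summand of $E_j^\eps$ attached to any connected component of $\Par_n$ is compact.
\end{prop}

\begin{proof}
For the first claim we may take $\eps=+$, by (A4). We forget Weil-Deligne actions, so we may ignore Tate twists and the factor $\nu^{-n/2}$.

The sheaf $H_i\mathrm E(A,e)$ is pushed forward from the stack of extensions $\cl E'\to\cl E\to\cl N$ together with an $i$-dimensional subspace $\widetilde{\cl E}/\cl E\subset\cl E(x)/\cl E$. Let $\widetilde{\cl E}'$ be the saturation of $\cl E'$ in $\widetilde{\cl E}$, with quotient $\widetilde{\cl N}$. There are two strata.
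\begin{itemize}
\item On the open stratum, the subspace surjects onto $\cl N(x)/\cl N$. Then $\widetilde{\cl N}=\cl N(x)$, and $\cl E'\subset\widetilde{\cl E}'$ has colength $i-1$. The bundle $\cl E=\cl E'+\widetilde{\cl E}(-x)$ is determined by $\cl E'\subset\widetilde{\cl E}'\subset\widetilde{\cl E}$.
\item On the closed stratum, $\widetilde{\cl N}=\cl N$, and $\cl E'\subset\widetilde{\cl E}'$ has colength $i$. Given $\cl E'\subset\widetilde{\cl E}'\subset\widetilde{\cl E}$, the choices of $\cl E$ form a torsor under $\Hom(\cl N|_x,\widetilde{\cl E}'/\cl E')\cong\bb A^i$.
\end{itemize}
Excision gives a fiber sequence
\[
\mathrm E(H_{i-1}A,e+1)\to H_i\mathrm E(A,e)\to\mathrm E(H_iA,e)[-2i],
\]
where $H_n=0$ on $\cl D_{n-1}$. Put $G_{i,j}=\mathrm E(H_i\cl W_{n-1},-j)[i(n-i-2)-(n-1)j]$. Shift the sequence for $A=\cl W_{n-1}$ and $e=-j$ by $i(n-i)-(n-1)j$. Since $(i-1)(n-i-1)+(n-1)=i(n-i)$, it becomes
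\[
G_{i-1,j-1}\to\wedge^i\cl V*E_j^+\to G_{i,j}.
\]

For $j\ge1$, every map from $\cl O^n$ to a bundle of degree $-j$ is singular. So Lemma \ref{lem:unfold} and Proposition \ref{prop:stalks} give
\begin{equation}\label{eq:PE}
\cl P_{-j}\cong E_j^+[-j],\qquad\cl P_j\cong E_j^-[-j]\qquad(j\ge1).
\end{equation}
Compactness for $j\ge1$ now follows from Proposition \ref{prop:stalks}, (A1) and (A5). For $j\le0$ it follows from (K2) by descending induction.
\end{proof}

\begin{prop}\label{prop:triangleA}
For $d\ge1$ and $\eps=\pm$, there is a fiber sequence
\[
\Sym^d(\cl C^\eps)*\cl W_n\to E_d^{-\eps}[-2d]\to E^\eps_{-d}
\]
whose second and third terms have no nonzero direct summand in common. There is also a fiber sequence $\cl W_n\to\cl P_0\to E_0^+$.
\end{prop}

\begin{proof}
Apply excision to $\cl Z=\cl Z^\inj\sqcup\cl Z^\sing$. By Lemma \ref{lem:unfold}, we get a fiber sequence $\Av_d(\cl W_n)\to\cl P_d[-d]\to E^+_{-d}$ for $d\ge0$. Proposition \ref{prop:av} and \eqref{eq:PE} give the sequences for $\eps=+$ and for $d=0$.

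For $d\ge1$, the second term is supported on $b_d$, with stalk in degree $(n+1)d$. A section of $\cl O(d)$ always has a zero. So the subbundle embeddings $\cl O^{n-1}\to\cl O^{n-1}\oplus\cl O(d)$ form the space $\GL_{n-1}(F)\times\BC(\cl O(d))^{n-1}$. By (A2), the stalk of $E^+_{-d}$ at $b_d$ lies in degree $2(n-1)d-(n-1)d=(n-1)d$. Hence all stalks of a common summand vanish. The case $\eps=-$ follows by applying $\sigma^*$.
\end{proof}

\subsection{The extension class in degree zero}

\begin{lem}\label{lem:genA}
Let $e_{\cl A}\in\Ext^1(E_0^+,\cl W_n)$ be the class of $\cl P_0$. Every element of this group has the form $e_{\cl A}\circ z$ with $z\in\End(E_0^+)$.
\end{lem}

\begin{proof}
All three sheaves are extended by zero from the trivial stratum, so this is a statement on smooth representations. We omit the twist by $\nu^{-n/2}$. Let $P=MN$ be the upper parabolic subgroup with $M=\GL_{n-1}(F)\times F^\times$, and let $\overline P=M\overline N$ be its opposite. Then $E_0^+$ is parabolically induced from $W_{n-1}\boxtimes1$.

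Let $\Omega\subset M_n(F)$ consist of the matrices whose upper left block of size $n-1$ is invertible. It is stable under $\overline P\times U_n$, and multiplication gives
\[
\Omega\cong\overline N\times(\GL_{n-1}(F)\times F)\times N.
\]
Consider the excision sequence for $\Omega\cap\GL_n(F)\subset\Omega$. Take $\overline N$-coinvariants on the left and twisted $U_n$-coinvariants on the right. Up to a twist by one character of $M$, we obtain
\begin{equation}\label{eq:Tate}
0\to W_{n-1}\boxtimes C_c^\infty(F^\times)\to W_{n-1}\boxtimes C_c^\infty(F)\to W_{n-1}\boxtimes1\to0.
\end{equation}
Extension by zero maps this sequence to the $\overline N$-coinvariants of $0\to W_n\to\cl P_0\to E_0^+\to0$.

On the first terms this map is an isomorphism, because only the open cell $\overline PU_n$ contributes to $(W_n)_{\overline N}$ \cite[Theorem 2.2]{BH03}. On the last terms it is the inclusion of the open cell in the geometric lemma, which is the unit of Bernstein's second adjunction \cite{Ber87}. Therefore second adjointness identifies $e_{\cl A}$ with the class of \eqref{eq:Tate} in
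\[
\Ext^1_M(W_{n-1}\boxtimes1,W_{n-1}\boxtimes C_c^\infty(F^\times))=\End(W_{n-1})\otimes\Ext^1_{F^\times}(1,C_c^\infty(F^\times)).
\]
Here we used that $W_{n-1}$ is projective. The last factor is $\Lambda[t^{\pm1}]/(t-1)$. It is spanned by the class of $C_c^\infty(F)$, since that space has no nonzero invariant vector. So it suffices to let $z$ run through the endomorphisms induced from $\End(W_{n-1})$.
\end{proof}

\section{Computations on the $\cl B$-side}\label{sec:B}

In this section, we construct the spectral counterparts of the $E_j^\eps$ and bound their cohomological amplitudes. We work over a fixed connected component of $\Par_n$. Let
\[
p\colon Y^\eps=(\bb V(\cl C^\eps)\setminus0)/\bb G_m\to\Par_n,\qquad Q_j^\eps=p_*\cl O_{Y^\eps}(j).
\]
The derived stack $Y^\eps$ is closed in the projective bundle $\bb P(C^0)$ of lines in $C^0$, so $Q_j^\eps$ is coherent. Let $r$ be the rank of $C^0$. We drop $\eps$ when it plays no role.

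\subsection{Cohomological amplitude}

\begin{lem}\label{lem:classical}
The stack $Y$ is classical, and its dualizing complex is $\cl O_Y[-1]$.
\end{lem}

\begin{proof}
After an automorphism of $\Par_n$, we may replace $\cl V^\eps(1/2)$ by $\cl V$. Then $\bb V(\cl C)\setminus0$ is the stack of parameters for the stabilizer $\mathrm{Mir}$ of a nonzero vector. Its tangent complex is $R\Gamma(\WD_F,\operatorname{Lie}\mathrm{Mir})[1]$ \cite[Proposition 4.17]{TL26}. This complex has the form $[B\to B\oplus B\to B]$ in degrees $-1,0,1$, equivariantly for $\bb G_m$. So $Y$ is quasi-smooth of virtual dimension $-1$, and its cotangent complex has trivial determinant. It suffices to show that the classical truncation of $Y$ has dimension at most $-1$.

The fiber of $p$ at $\varphi$ is the projective space of $H^0(\WD_F,\varphi)$. So we must show that the locus where $\dim H^0\ge k$ has dimension at most $-k$. Stratify the component by the isomorphism class of the pair $(\varphi|_{I_F},N)$. There are finitely many strata. Each is of the form $[T/J]$, where $J$ is the automorphism group of the pair and $T$ is the $J$-torsor of possible Frobenius operators.

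The space $\ker(N)^{I_F}$ is filtered by its intersections with the images of the powers of $N$. Let $M_s$ be the graded pieces. By the Jordan normal form, $J$ surjects onto $\prod_s\GL(M_s)$. Hence the equivariant map $T\to\prod_s\GL(M_s)$ is smooth. If $\dim H^0\ge k$, then $1$ is a root of multiplicity at least $k$ of the product of the characteristic polynomials on the $M_s$. This condition has codimension at least $k$, because taking characteristic polynomials is flat.
\end{proof}

\begin{prop}\label{prop:amplitude}
The sequence $(Q^\eps_j)$ is a Koszul system for $\cl V^\eps$, and the following hold.
\begin{enumerate}
\item For all $j$, we have $Q_j\in D^{\ge0}$ and $\bb DQ_j\cong Q_{-j}[-1]$.
\item For $j\ge0$, the complex $Q_j$ is a sheaf. The map $\cl O\to Q_0$ is surjective.
\item For $j\ge1$, we have $Q_{-j}\in D^{\le j-1}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\cl Q$ be the quotient of $p^*\cl V^\eps$ by the tautological line $\cl O_Y(-1)$. The objects $G_{i,j}=p_*(\wedge^i\cl Q\otimes\cl O_Y(j))$ define a Koszul system. Claim (1) follows from Lemma \ref{lem:classical} and Grothendieck duality.

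On $\bb P(C^0)$, the sheaf $\cl O_Y$ has a Koszul resolution with terms
\[
\wedge^b(C^1)^\vee\otimes\Sym^c(C^2)^\vee\otimes\cl O(-b-c)\quad\text{in degree }-b-2c.
\]
Twist by $\cl O(j)$ and push forward. If $b+c\le j$, such a term contributes in degree $-b-2c$. If $b+c-j\ge r$, it contributes in degree $r-1-b-2c\le-j-1$. Otherwise it contributes nothing. For $j=0$, the only contribution in degree $0$ is $\cl O$. This proves (2) and (3).
\end{proof}

\subsection{The standard $L$-sheaf}

\begin{prop}\label{prop:triangleB}
For $d\ge1$, we have $\cl L_{-d}\cong Q_d^+[-d]$ and $\cl L_d\cong Q_d^-[-d]$, and there are fiber sequences
\[
\Sym^d\cl C^\eps\to Q_d^{-\eps}[-2d]\to Q^\eps_{-d}.
\]
They identify $Q_d^{-\eps}[-2d]$ with $\tau^{>d}\Sym^d\cl C^\eps$, and $Q_{-d}^\eps[-1]$ with $\tau^{\le d}\Sym^d\cl C^\eps$. There is also an exact sequence of sheaves $0\to\cl O\to\cl L_0\to Q_0^+\to0$.
\end{prop}

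\begin{proof}
We argue as in \cite[Proposition 5.12]{TL26}. Decompose $\bb V(\cl C^\eps)$ into the formal neighborhood of the zero section and its complement. The dualizing complex of the former pushes forward to $\bigoplus_{d\geq 0}\Sym^d\cl C^\eps$, by \cite[Lemma 6.2.2]{FW25}. The dualizing complex of the latter is $\cl O$, by Lemma \ref{lem:classical}. So for each $d\in\bb Z$ we have a fiber sequence
\[
\Sym^d\cl C^\eps\to\cl L^\eps_{(d)}\to Q^\eps_{-d},
\]
whose first term is zero for $d<0$. Together with \eqref{eq:FE}, this gives all the stated isomorphisms and sequences. By Proposition \ref{prop:amplitude}, $Q^\eps_{-d}[-1]\in D^{\le d}$ and $Q_d^{-\eps}[-2d]\in D^{\ge2d}$ for $d\ge1$. This gives the claim on truncations.
\end{proof}

\begin{lem}\label{lem:genB}
The ring $\End(Q_0^+)$ is commutative. The module $\Ext^1(Q_0^+,\cl O)$ is free of rank one over it, and is generated by the class $e_{\cl B}$ of $\cl L_0$.
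\end{lem}

\begin{proof}
Since $Q_0^+$ is a quotient of $\cl O$, the ring $\End(Q_0^+)=\Gamma(Q_0^+)$ is a quotient of $\Gamma(\cl O)$. By Proposition \ref{prop:amplitude} (1), $\Ext^1(Q_0^+,\cl O)\cong\Gamma(Q_0^+)$. By the long exact sequence, it remains to show that $\Ext^1(\cl L_0,\cl O)=0$.

Apply Grothendieck duality to the closed immersion $\bb V(\cl C^+)\to\bb V(C^0)$, using the Koszul resolution. It shows that $\bigoplus_d\cl L^+_{(d)}$ is represented by a complex with terms
\[
\Sym^a(C^0)^\vee\otimes\wedge^bC^1\otimes\Sym^cC^2\otimes\det(C^0)^\vee
\]
in degree $b+2c-r$ and weight $b+c-a-r$. In weight $0$, the degree equals $a+c\ge0$. So the sheaf $\cl L_0$ has a right resolution by vector bundles. It is therefore a $k$-th syzygy for every $k$. Since $\Par_n$ is Gorenstein, $\cl Ext^1(\cl L_0,\cl O)=0$. Taking global sections finishes the proof.
\end{proof}

\section{Comparison for the standard and Hecke periods}\label{sec:comp}

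In this section, we show that the structures found above determine the sheaves.

\subsection{Rigidity of Koszul systems}

\begin{prop}\label{prop:rigid}
Let $\cl X$ be a connected component of $\Par_n$. For $\eps=\pm$, let $(A_j^\eps)$ be a Koszul system for $\cl V^\eps$ in $\Coh(\cl X)$. Suppose that for all $d\ge1$ and $\eps=\pm$, there is a fiber sequence
\begin{equation}\label{eq:abstract}
\Sym^d\cl C^\eps\to A_d^{-\eps}[-2d]\to A_{-d}^\eps
\end{equation}
whose second and third terms have no nonzero direct summand in common. Then $A_j^\eps\cong Q_j^\eps$ for all $j\ne0$, and $A_0^\eps$ is a sheaf.
\end{prop}

\begin{proof}
\emph{Step 1: large $|j|$.} Put $\theta=(n-1)/n$, so that $i-1\le\theta i$ for $1\le i\le n$. Choose a constant $C$ such that
\[
A_j^\eps\in D^{\ge-\theta j-C},\qquad A_{-j}^\eps\in D^{\le\theta j+C}
\]
for $0\le j<n$ and both signs. By induction, (K1) extends the first bound to all $j\ge0$, and (K2) extends the second. Since $\theta<1$, for large $d$ we get
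\[
A^\eps_{-d}[-1]\in D^{\le d},\qquad A_d^{-\eps}[-2d]\in D^{\ge d+1}.
\]
So \eqref{eq:abstract} identifies these objects with $\tau^{\le d}\Sym^d\cl C^\eps$ and $\tau^{>d}\Sym^d\cl C^\eps$. By Proposition \ref{prop:triangleB}, $A^\eps_j\cong Q^\eps_j$ for $|j|\gg0$.

\emph{Step 2: bounds for all $j$.} We claim that
\begin{equation}\label{eq:bounds}
A_j^\eps\in D^{\ge0},\qquad\bb DA_j^\eps\in D^{\ge1}\qquad(j\in\bb Z).
\end{equation}
Both hold for $|j|\gg0$, by Step 1 and Proposition \ref{prop:amplitude} (1). The first follows for all $j$ by descending induction, using (K2). By (K1), $\bb DA_j^\eps$ is built from $\wedge^i\cl V^\eps\otimes\bb DA^\eps_{j-i}[1-i]$. So the second follows by ascending induction.

\emph{Step 3: all $j\ne0$.} Fix $d\ge1$ and put
\[
S=\Sym^d\cl C^\eps,\qquad B=\tau^{>d}S=Q_d^{-\eps}[-2d],\qquad B'=A_d^{-\eps}[-2d].
\]
By \eqref{eq:bounds}, $B'\in D^{\ge2d}$. So $S\to B'$ factors through a map $\alpha\colon B\to B'$. On the other hand, $\bb DB=Q^{-\eps}_{-d}[2d-1]$ lies in $D^{\le-d}$, by Proposition \ref{prop:amplitude}. With \eqref{eq:bounds}, this gives
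\[
\Hom(A^\eps_{-d}[-1],B)=\Hom(\bb DB,(\bb DA_{-d}^\eps)[1])=0.
\]
So $S\to B$ factors through a map $\beta\colon B'\to B$. The composite $\beta\alpha$ is an endomorphism of $\tau^{>d}S$ under $S$, hence the identity.

Thus $B'\cong B\oplus B''$, and $S\to B'$ is the truncation map into the first summand. Taking cones gives $A^\eps_{-d}\cong Q^\eps_{-d}\oplus B''$. By hypothesis, $B''=0$. Therefore $A_d^{-\eps}\cong Q_d^{-\eps}$ and $A_{-d}^\eps\cong Q_{-d}^\eps$.

Finally, $A_0^\eps$ is built from $\wedge^i(\cl V^\eps)^\vee\otimes Q^\eps_{-i}[i-1]\in D^{\le0}$, by (K1). With \eqref{eq:bounds}, this shows that it is a sheaf.
\end{proof}

\subsection{The comparison}

\begin{thm}\label{thm:std}
If $\bb L_n$ exists, then $\bb L_n(\cl P_d)\cong\cl L_d$ for all $d\in\bb Z$. Hence $\bb L_n(\cl P)\cong\cl L_\std^\norm$.
\end{thm}

\begin{proof}
It suffices to work over one connected component $\cl X$. Put $A_j^\eps=\bb L_n(E_j^\eps)|_{\cl X}$. The equivalence $\bb L_n$ sends compact objects to coherent ones, is linear, and sends $\cl W_n$ to $\cl O$. So Propositions \ref{prop:KoszulA} and \ref{prop:triangleA} verify the hypotheses of Proposition \ref{prop:rigid}. We get $A_j^\eps\cong Q_j^\eps$ for $j\ne0$. By \eqref{eq:PE} and Proposition \ref{prop:triangleB}, this proves the claim for $d\ne0$.

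Next we show that $A_0^+\cong Q_0^+$. Property (K2), for the two Koszul systems, gives maps of sheaves
\[
u\colon A_0^+\to\cl V\otimes Q_1^+,\qquad v\colon Q_0^+\to\cl V\otimes Q_1^+.
\]
Both cones are built from $\wedge^i\cl V\otimes Q_i^+[2-i]$ with $2\le i\le n$. In particular, they lie in $D^{\ge0}$, so $u$ is injective.

Let $i\ge2$. The sheaf $\wedge^i\cl V*E_i^+$ is supported on bundles contained in $\cl O(1)^{n-1}\oplus\cl O(1-i)$. No such bundle is trivial, because $\cl O(1-i)$ has no nonzero section. Since $\cl W_n$ and $E_0^+$ are extended by zero from the open trivial stratum, we obtain
\[
\RHom(\cl O,\wedge^i\cl V\otimes Q_i^+)=0=\RHom(A_0^+,\wedge^i\cl V\otimes Q_i^+).
\]
By the second equality, $u=vw$ for some $w\colon A_0^+\to Q_0^+$, which is injective. By the first, $u$ and $v$ are bijective on global sections, and hence so is $w$. As $Q_0^+$ is generated by a global section, $w$ is an isomorphism.

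Now $\bb L_n(\cl P_0)|_{\cl X}$ and $\cl L_0$ are both extensions of $Q_0^+$ by $\cl O$. By Lemmas \ref{lem:genA} and \ref{lem:genB}, both classes generate the free $\End(Q_0^+)$-module $\Ext^1(Q_0^+,\cl O)$ of rank one. So they differ by an automorphism of $Q_0^+$, and the middle terms are isomorphic.
\end{proof}

\begin{cor}\label{cor:Hecke}
If $\bb L_2$ exists, then $\bb L_2(\cl P^\norm_{\GL_2/A})\cong\cl L_\std^\norm$.
\end{cor}

\begin{proof}
Combine Theorem \ref{thm:std} with Corollary \ref{cor:n=2}.
\end{proof}

\section{Comparison for the Godement-Jacquet and theta periods}\label{sec:GJ}

In this section, we recover the kernel $\cl K=\cl K_{m,n}$ from its value on the Whittaker sheaf. Put $\delta=m-n\in\{0,1\}$ and $G=\GL_m\times\GL_n$. Consider the affine morphism
\[
\iota\colon\Par_n\to\Par_m\times\Par_n,\qquad\varphi\mapsto(\varphi^\vee\oplus1^{\oplus\delta},\varphi).
\]
For the pairs in the introduction, $\cl P_X^\norm=\cl K$. By \cite[Example 4.26]{TL26}, we have $\cl L^\norm_{\widehat X}=\iota_*\cl L_\std^\norm$ if $\delta=0$, and $\cl L^\norm_{\widehat X}=\iota_*\cl O$ if $\delta=1$.

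\subsection{Hecke symmetry}

Let $\cl V_1$ and $\cl V_2$ be the universal representations of ranks $m$ and $n$ on $\Par_m\times\Par_n$. Put $\cl U=\cl V_2\oplus\cl O^{\oplus\delta}$ and $\cl U'=\cl V_1^\vee$.

\begin{prop}\label{prop:symmetry}
There is a $\WD_F$-equivariant isomorphism $\gamma\colon\cl U*\cl K\to\cl U'*\cl K$. Applying $\gamma$ on two legs, in the two possible orders, gives two maps
\[
(\cl U\boxtimes\cl U)*\cl K\to(\cl U'\boxtimes\cl U')*\cl K
\]
which agree away from the diagonal of $(\Div^1)^2$. Moreover, $(\det\cl V_1\otimes\det\cl V_2)*\cl K\cong\cl K$.
\end{prop}

\begin{proof}
The last claim holds because twisting both bundles by $\cl O(x)$ does not change $\cl Hom(\cl E_1,\cl E_2)$.

Over $\Bun_G\times\Div^1$, let $V_k=\cl E_k|_x$, and let $M=\Hom(V_1,V_2)$. For a sheaf $\cl F$ on $M$, define $\Pi(\cl F)$ by formula \eqref{eq:kernel}, with $\Lambda$ replaced by the pullback of $\cl F$ along $f\mapsto f|_x$. Let $\rho_1\colon Y_1\to M$ classify lines $l\subset\ker f$. Let $\rho_2\colon Y_2\to M$ classify hyperplanes $H\supset\operatorname{im}f$.

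A map of bundles $f$ extends to the upper modification of $\cl E_1$ along $l$ exactly when $f|_x$ kills $l$. It factors through the lower modification of $\cl E_2$ along $H$ exactly when $f|_x$ lands in $H$. So base change gives
\[
\cl V_1^\vee*\cl K=\Pi(\rho_{1*}\Lambda)\langle\delta-1\rangle,\qquad
\cl V_2*\cl K=\Pi(\rho_{2*}\Lambda)\langle-\delta-1\rangle.
\]
Here, by (A4), the Hecke operators contribute $\langle m-1\rangle$ and $\langle n-1\rangle$, and the normalizing factor in \eqref{eq:kernel} contributes $\langle-n\rangle$ and $\langle-m\rangle$. So it suffices to construct an isomorphism
\[
\gamma_0\colon\rho_{2*}\Lambda\langle-2\delta\rangle\oplus\Lambda^{\oplus\delta}\to\rho_{1*}\Lambda.
\]

On $\Lambda^{\oplus\delta}$ we take the unit. The space $Y_{12}=Y_1\times_MY_2$ is the vector bundle $\Hom(V_1/l,H)$ over $\bb P(V_1)\times\bb P(V_2^\vee)$. It is smooth of relative dimension $mn-1$, and $Y_1$ is smooth of relative dimension $mn-1+\delta$. On the first summand, we take the pullback to $Y_{12}$ followed by the Gysin map to $Y_1$.

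We check that $\gamma_0$ is an isomorphism over each locus where $f$ has constant rank. There we may trivialize $K=\ker f$ and $C=\operatorname{coker}f$, of dimensions $c+\delta$ and $c$. The fibers of $\rho_1$ and $\rho_2$ are $\bb P(K)$ and $\bb P(C^\vee)$. Let $h_1$ and $h_2$ be their hyperplane classes. If $c=0$, the claim is clear. In general, $Y_{12}$ is the zero locus in $Y_1\times\bb P(V_2^\vee)$ of a regular section of $\Hom(V_1/l,V_2/H)$. Over $f$, this section is a regular section of the subbundle $\Hom(V_1/K,V_2/H)$. So the excess bundle on $\bb P(K)\times\bb P(C^\vee)$ is $\Hom(K/l,V_2/H)$. Its Euler class is
\[
\sum_{a+b=c+\delta-1}(-h_1)^ah_2^b.
\]
By the excess intersection formula, $\gamma_0$ sends $h_2^i$ to $\pm h_1^{i+\delta}$ for $0\le i<c$. Hence it is an isomorphism.

Modifications at distinct points $x$ and $y$ are independent. So over $x\ne y$, both composites are induced by the tensor product of the pullbacks of $\gamma_0$ along $f\mapsto f|_x$ and $f\mapsto f|_y$. No sign intervenes, by (A4).
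\end{proof}

\subsection{Comparison as quasi-coherent sheaves}

\begin{thm}\label{thm:QCoh}
If $\bb L_m$ and $\bb L_n$ exist, then $\Psi\bb L_G(\cl K)\cong\Psi(\cl L^\norm_{\widehat X})$.
\end{thm}

\begin{proof}
If $\delta=1$, put $\cl K'=\cl K$ and $\cl F=\cl O$. If $\delta=0$, fix $d\in\bb Z$. Let $\cl K'$ be the summand of $\cl K[|d|]$ where $\deg\cl E_2-\deg\cl E_1=d$, and put $\cl F=\cl L_d[|d|]$. In both cases Proposition \ref{prop:symmetry} applies to $\cl K'$. By Propositions \ref{prop:amplitude} and \ref{prop:triangleB}, $\cl F$ is a sheaf. By Proposition \ref{prop:stalks} and Theorem \ref{thm:std}, $\bb L_n\Phi_{\cl K'}(\cl W_m)\cong\cl F$. We must show that $\cl G=\Psi\bb L_G(\cl K')$ is isomorphic to $\iota_*\cl F$.

\emph{Step 1: $\cl G$ is a sheaf.} For compact $A$ and $B$, (A1) gives
\[
\RHom(A\boxtimes B,\cl K')=\RHom(B,\Phi_{\cl K'}(\DBZ A)).
\]
Take $A=\bb L_m^{-1}(\cl O_{\cl X})$, where $\cl X$ runs through the connected components of $\Par_m$. By (A5), the sum of the objects $\DBZ A$ is $\cl W_m$. Therefore
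\begin{equation}\label{eq:push}
\bigoplus_{\cl X}\pr_{2*}(\cl G|_{\cl X\times\Par_n})\cong\cl F.
\end{equation}
Every irreducible representation of $\GL_m$ is a summand of some $(\std^\vee)^{\otimes a}\otimes\det^b$. Let $V$ be a representation of $\widehat G$. By Proposition \ref{prop:symmetry}, $V\otimes\cl G$ is a summand of $\pr_2^*V'\otimes\cl G$ for some representation $V'$ of $\GL_n$. By \eqref{eq:push}, the cohomology of $V\otimes\cl G$ over each connected component lies in degree $0$. Each component is the quotient of an affine scheme by $\widehat G$, so $\cl G$ lies in degree $0$.

\emph{Step 2: commutativity.} Write a connected component as $[\operatorname{Spec}R/\widehat G]$, and view $\cl G$ as an equivariant $R$-module. Then $\gamma$ is an invertible $m\times m$ matrix $(\gamma_{ij})$ with entries in $\End_R(\cl G)$. The two maps in Proposition \ref{prop:symmetry} have entries $\gamma_{ij}\gamma_{kl}$ and $\gamma_{kl}\gamma_{ij}$. We claim that they are equal.

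By Step 1, it suffices to check this after applying $\Hom(V,-)$ for each vector bundle $V$ on the component. On the $\cl A$-side this functor is $R\Gamma_c(\Bun_G,\DBZ\bb L_G^{-1}V\otimes-)$, which commutes with base change in the legs. It yields two maps between representations of $\WD_F^2$, placed in degree $0$. As maps of sheaves on $(\Div^1)^2$, they agree away from the diagonal. Taking the stalk at a geometric point is faithful on such representations. So the two maps agree, and the $\gamma_{ij}$ commute with each other.

\emph{Step 3: conclusion.} Now $\cl G$ is an equivariant module over a polynomial ring $R[g_{ij}]$, with $g_{ij}$ acting by $\gamma_{ij}$. The entries of $\gamma^{-1}$ lie in the double commutant of this action, which is commutative. So $\det(g_{ij})$ acts invertibly. Since $\gamma$ is $\WD_F$-equivariant, $\cl G$ is killed by the equations expressing that $(g_{ij})$ intertwines $\cl U$ and $\cl U'$.

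Thus $\cl G$ is an equivariant module over the coordinate ring of the scheme $\mathrm{Isom}_{\WD_F}(\cl U,\cl U')$. This scheme is the base change of $\iota$ to $\operatorname{Spec}R$. Hence $\cl G\cong\iota_*\cl F'$ for a quasi-coherent sheaf $\cl F'$ on $\Par_n$. Since $\pr_2\circ\iota$ is the identity, \eqref{eq:push} gives $\cl F'\cong\cl F$.
\end{proof}

\subsection{Comparison as ind-coherent sheaves}

From now on, suppose that $F$ is $p$-adic, and that the $\bb L_k$ for $k\le m$ exist and satisfy the Eisenstein compatibility. For $b=(\cl E_1,\cl E_2)\in B(G)$, let $\lambda_1,\dots,\lambda_m$ and $\mu_1,\dots,\mu_n$ be the slopes of the two bundles. The stratum $b$ has codimension
\[
d_b=\sum_{i<i'}|\lambda_i-\lambda_{i'}|+\sum_{j<j'}|\mu_j-\mu_{j'}|.
\]

\begin{lem}\label{lem:uniform}
For each connected component $\cl X$ of $\Par_m\times\Par_n$, there is a constant $C$ such that $\bb L_G(i^b_!\varrho[-d_b])|_{\cl X}\in D^{\ge-C}$ for all $b$ and all smooth representations $\varrho$ of $G_b(F)$.
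\end{lem}

\begin{proof}
Let $M$ be the centralizer of the Newton point of $b$, and let $b_M$ be the basic reduction of $b$ to $M$. By \cite[Corollary 2.2.5]{HHS24}, we have $i^b_!\varrho[-d_b]=\Eis_{P!}(i^{b_M}_!\varrho')$ for a suitable parabolic subgroup $P$ and a character twist $\varrho'$ of $\varrho$. There are finitely many possibilities for $P$. Only finitely many components of $\Par_{\widehat M}$ map to $\cl X$, and on each of them $\Eis^{\mathrm{spec}}_{\overline P}$ is left $t$-exact up to a shift. So it suffices to bound $\bb L_M(i^{b_M}_!\varrho')$ from below on one component of $\Par_{\widehat M}$.

Twisting one block of an $M$-bundle by $\cl O(1)$ corresponds to tensoring with a line bundle on $\Par_{\widehat M}$. So we may assume that $b_M$ lies in a finite set. For inner forms of general linear groups, the Fargues-Scholze parameters are the usual semisimplified ones \cite[Theorem 1.0.3]{HKW22}. Hence only finitely many Bernstein blocks contribute. Each block has finite global dimension and a finitely generated projective generator, whose image under $\bb L_M\circ i^{b_M}_!$ is coherent. The claim follows by taking a projective resolution of $\varrho'$ of bounded length.
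\end{proof}

\begin{thm}\label{thm:IndCoh}
Under the above assumptions, $\bb L_G(\cl K)\cong\cl L^\norm_{\widehat X}$.
\end{thm}

\begin{proof}
The right-hand side lies in $D^{\ge0}$. By Theorem \ref{thm:QCoh}, it suffices to show that $\bb L_G(\cl K)$ is bounded below on each connected component.

By (A2) and \eqref{eq:kernel}, the stalk of $\cl K$ at $b$ is a smooth representation placed in degree $k_b=\sum_{i,j}|\lambda_i-\mu_j|$. For $t\in\bb R$, let $s(t)=\#\{i:\lambda_i>t\}-\#\{j:\mu_j>t\}$. Counting the pairs of slopes separated by $t$ gives
\[
k_b-d_b=\int_{\bb R}s(t)\,(s(t)-\delta)\,dt.
\]
This is nonnegative, because $s(t)$ is an integer and $\delta\in\{0,1\}$.

The sheaf $\cl K$ is the filtered colimit of the extensions by zero of its restrictions to quasicompact open substacks. Each of these is built from objects $i^b_!\varrho[-k_b]$ with $k_b\ge d_b$. The subcategory $D^{\ge-C}$ of $\IndCoh$ is stable under extensions and filtered colimits. So the claim follows from Lemma \ref{lem:uniform}.
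\end{proof}

\end{document}
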